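\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bfG}{{\mathbf G}}
\newcommand{\bfH}{{\mathbf H}}
\newcommand{\bfR}{{\mathbf R}}
\newcommand{\bfS}{{\mathbf S}}
\newcommand{\bfU}{{\mathbf U}}
\newcommand{\bfV}{{\mathbf V}}
\newcommand{\bfY}{{\mathbf Y}}
\newcommand{\bfZ}{{\mathbf Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Fix}{\operatorname{Fix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
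\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\begin{document}
\title{Locally closed orbits and a closed orbit lemma for\\ algebraic groups acting on measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an algebraic group over a complete valued field, not assumed separable, or over a henselian valued field of characteristic zero. We show that the orbits of $G$ on the Radon probability measures on a $G$-variety are locally closed and have almost algebraic stabilizers. Chains of degenerations of such orbits have length bounded in terms of $\dim G$, so that every orbit closure contains a closed orbit. This strengthens a theorem of Bader, Duchesne and L\'ecureux, who separated the orbits by invariant open sets over complete separable fields. The proofs rest on a criterion valid for all metrizable groups, which compares the action on $\Prob(V)$ with the action on $V^{\bbN}$.
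\end{abstract}

\section{Introduction}

The subject of this paper is the shape of orbit closures for an algebraic group acting on probability measures. Over a local field the orbits are known to be locally closed. Over other complete fields only a weaker separation property was available, and only when the field is separable. We prove local closedness for all complete fields and for many incomplete ones, and we bound the number of times an orbit can degenerate. We begin with the setting and the earlier results.

\begin{setup}\label{setup}
Throughout, $k$ is a field with an absolute value which is \emph{admissible}: either $k$ is complete, or $k$ is non-archimedean and henselian and its completion is a separable field extension of $k$. We are given a $k$-algebraic group $\bfG$, and $G=\bfG(k)$.
\end{setup}

No countable dense subset is required, so $\bbC(\!(t)\!)$ and all Hahn series fields with real exponents are allowed. So is every non-archimedean henselian field of characteristic zero, such as $\overline{\bbQ}_p$ or the field of complex Puiseux series.

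\begin{convention}
Groups and spaces on which they act are metrizable, and actions are jointly continuous. We write $\Prob(V)$ for the Radon probability measures on $V$, with the topology of weak convergence. Varieties are written in boldface and their sets of $k$-points in Roman type. They are taken to be quasi-projective, which ensures that their $k$-points are metrizable.
\end{convention}

Building on work of Furstenberg \cite{Fur}, Zimmer \cite[Chapter~3]{Zim} proved that, over a local field of characteristic zero, the orbits of $G$ on the probability measures on a homogeneous variety are locally closed, and that the stabilizers are compact extensions of algebraic groups. Shalom \cite{Sha} described the invariant measures over all local fields, and results for automorphism groups of Lie groups are surveyed in \cite[\S6]{Dan}. Bader, Duchesne and L\'ecureux \cite{BDL} went beyond local fields by means of the following notion, which we phrase so that it makes sense for spaces that are not Polish.

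\begin{definition}\label{def}
An action on $V$ is \emph{tame} if $G\backslash V$ is a $T_0$-space and every orbit map $G/\Stab(v)\to Gv$ is a homeomorphism. A subgroup of $G$ is \emph{algebraic} if it is the group of $k$-points of a $k$-subgroup of $\bfG$. A closed subgroup is \emph{almost algebraic} if it has a cocompact normal subgroup which is algebraic. An action of $G$ is \emph{almost algebraic} if it is tame and has almost algebraic stabilizers.
\end{definition}

When $G$ and $V$ are Polish, the two conditions defining tameness are equivalent \cite[Theorem~2.1]{Eff} and all Borel probability measures are Radon. We then recover the definitions of \cite{BDL}. The main theorem of that paper \cite[Theorem~1.7]{BDL} says that, for $k$ complete and separable and $V$ Polish, almost algebraicity passes from $V$ to $\Prob(V)$. Our main theorem removes these restrictions and has a stronger conclusion.

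\begin{theorem}\label{main}
Let $G$ act almost algebraically on a metrizable space $V$.
\begin{enumerate}
\item The action on $\Prob(V)$ is almost algebraic, and for every $\mu\in\Prob(V)$ the group $\Stab(\mu)/\Fix(\supp\mu)$ is compact.
\item If $Gv$ is locally closed for $\mu$-almost every $v$, then $G\mu$ is locally closed in $\Prob(V)$.
\end{enumerate}
In particular, the orbits in $\Prob(V)$ are all locally closed if and only if those in $V$ are.
\end{theorem}

Here $\Fix$ denotes the pointwise stabilizer.

\begin{cor}\label{varieties}
For every $k$-$\bfG$-variety $\bfV$, the action of $G$ on $\Prob(V)$ is almost algebraic and has locally closed orbits.
\end{cor}

\begin{remark}
If $k$ is local and $V$ is Polish, the $T_0$ property already forces the orbits to be locally closed \cite[Theorem~2.6]{Eff}. This implication fails for other fields, even for free almost algebraic actions on Polish spaces (Example~\ref{example}). Thus part (2) is not a formal consequence of part (1), and its hypothesis cannot be omitted.
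\end{remark}

\subsection{Degenerations of measures on algebraic varieties}

For two points of a $G$-space, write $v\succ w$ if $w\in\overline{Gv}\setminus Gv$. A \emph{chain of length $r$} is a sequence $v_1\succ\dots\succ v_r$. The classical closed orbit lemma rests on the fact that the boundary of an algebraic orbit consists of orbits of smaller dimension. Although $\Prob(V)$ is infinite dimensional, it obeys a similar rule. To our knowledge this is new also over local fields.

\begin{theorem}\label{chains}
Let $\bfV$ be a $k$-$\bfG$-variety.
\begin{enumerate}
\item Every chain in $\Prob(V)$ has length at most $2^{\dim\bfG+1}-1$.
\item If $k$ has characteristic zero, then $\mu\succ\nu$ implies
\[ \dim\Fix_{\bfG}(\supp\nu)>\dim\Fix_{\bfG}(\supp\mu). \]
Hence every chain has length at most $\dim\bfG+1$.
\end{enumerate}
\end{theorem}

The bound in (2) is attained by Dirac measures for the standard action of $\mathbb G_m^d$ on $\mathbb A^d$, whenever the absolute value is non-trivial. We do not know the optimal bound in positive characteristic. Since a chain can be prolonged until it reaches a closed orbit, we obtain the following.

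\begin{cor}
Every non-empty closed $G$-invariant subset of $\Prob(V)$ contains a closed orbit.
\end{cor}

For points of affine varieties under reductive groups, a related statement, with limits along rational cocharacters in place of topological limits, is proved in \cite{BHMR}.

\subsection{Actions of general groups}

Both theorems come from a criterion in which no algebraic geometry appears.

\begin{theorem}\label{transfer}
Let $G$ be any metrizable group acting on a metrizable space $V$. Each of the following properties holds for the action on $\Prob(V)$ if and only if it holds for the diagonal action on $V^\bbN$:
\begin{enumerate}
\item the action is tame;
\item all orbits are locally closed;
\item all orbits are closed.
\end{enumerate}
When (1) holds, $\Stab(\mu)/\Fix(\supp\mu)$ is compact for every $\mu\in\Prob(V)$.
\end{theorem}

The method is to replace a measure by an infinite random sample from it. The idea that such a sample determines the measure up to symmetry is taken from Vershik's proof \cite{Ver} of Gromov's reconstruction theorem for metric measure spaces. The limiting argument of Proposition~\ref{coupling} is familiar from the theory of Young measures \cite{Bal}. The passage to the square $\mu\times\mu$, and the use of a compact group to pass from algebraic to almost algebraic subgroups, occur in \cite{BDL}. Our algebraic input is a theorem of Gabber, Gille and Moret-Bailly \cite{GGMB}.

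\begin{remark}
The proof of the $T_0$ property in the arXiv version of \cite{BDL} uses the assertion, made in \S2.3 there, that disintegration over a fixed base measure is continuous for convergence in probability. That assertion fails in general. If $r_n$ are the Rademacher functions, the images of Lebesgue measure under $u\mapsto(u,r_n(u))$ converge on $[0,1]\times\{\pm1\}$, but their conditional measures do not converge in probability. We use no result of \cite{BDL}, so the main theorem of that paper also receives an independent proof.
\end{remark}

\subsection{The structure of the paper}

Background on orbit maps, varieties and measures is gathered in \S\ref{prelim}. Theorem~\ref{transfer} is proved in \S\ref{sampling}. In \S\ref{almost} we show that almost algebraicity passes to countable powers and deduce Theorem~\ref{main}. Chains are studied in \S\ref{degen}, where Theorem~\ref{chains} is proved.

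\section{Preliminaries}\label{prelim}

\subsection{Orbit maps}

In this subsection $G$ is any metrizable group. The $T_0$ property of $G\backslash V$ means that distinct orbits have distinct closures. It holds if the orbits are locally closed.

Let $H<G$ be closed. We say that $(g_n)$ \emph{subconverges to $g$ modulo $H$} if $g_{n_j}h_j\to g$ for some subsequence $(n_j)$ and some $h_j\in H$. If $H$ fixes a point $v$, we then have $g_{n_j}v\to gv$. The orbit map at $v$ is a homeomorphism if and only if every sequence with $g_nv\to v$ subconverges to $e$ modulo $\Stab(v)$. In that case, $g_nv\to gv$ implies that $(g_n)$ subconverges to $g$ modulo $\Stab(v)$.

\begin{lemma}\label{criterion}
Let $H$ be a closed normal subgroup of $\Stab(v)$. Assume that every sequence with $g_nv\to v$ subconverges modulo $H$. Then the orbit map at $v$ is a homeomorphism and $\Stab(v)/H$ is compact.
\end{lemma}

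\begin{proof}
If $g_nv\to v$ and $g_{n_j}h_j\to g$ with $h_j\in H$, then $gv=v$. So $h_jg^{-1}\in\Stab(v)$ and $g_{n_j}h_jg^{-1}\to e$, which gives the first claim. Taking $(g_n)$ inside $\Stab(v)$ shows that the metrizable group $\Stab(v)/H$ is sequentially compact.
\end{proof}

\subsection{Algebraic actions over admissible fields}

Let $\bfZ$ be a $k$-$\bfG$-variety and $z\in Z$. We denote by $\bfG_z$ the scheme-theoretic stabilizer. The orbit $\bfG z\simeq\bfG/\bfG_z$ is a locally closed subvariety, and its boundary is a union of orbits of smaller dimension \cite[1.8, 6.7]{Bor}.

\begin{theorem}[{\cite[Theorem~1.2]{GGMB}}]\label{GGMB}
The orbit $Gz$ is locally closed in $Z$, and $G/\Stab(z)\to Gz$ is a homeomorphism. If $\bfG_z$ is smooth, then $Gz$ is closed in $(\bfG z)(k)$.
\end{theorem}

The cited theorem concerns a torsor $\bfY'\to\bfY$ under a $k$-group scheme of finite type, for $k$ henselian with separable completion. It states that the image of $Y'$ in $Y$ is locally closed and that $Y'$ is a topological principal bundle over this image. We apply it to $\bfG\to\bfG z$. If $\bfG_z$ is smooth, the orbit map $\bfG\to\bfG z$ at each point of $(\bfG z)(k)$ is smooth, hence open on $k$-points by the implicit function theorem. All $G$-orbits in $(\bfG z)(k)$ are then open, and so closed. This last argument gives the whole statement for $\bbR$ and $\bbC$. For the trivial absolute value there is nothing to prove. The case of non-archimedean local fields goes back to \cite{BZ}.

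Two consequences will be used. First, if $H=\bfH(k)$ is algebraic, then $G/H$ is a topological subspace of $(\bfG/\bfH)(k)$. Second, the action of $G$ on $Z$ is almost algebraic. Indeed, a subgroup of $G$ which is closed in the Zariski topology is the group of $k$-points of its Zariski closure, and this closure is defined over $k$ \cite[AG~14.4]{Bor}. For the same reason, and by the Noetherian property, an intersection of algebraic subgroups is algebraic and equals a finite subintersection.

\subsection{Spaces of measures}

We recall some standard facts \cite[Chapter~8]{Bog}, \cite[Chapter~11]{Dud}. Let $V$ be metrizable. A measure $\mu\in\Prob(V)$ is carried by its support, which is separable. Hence any sequence in $\Prob(V)$ lives on a separable closed subspace, and questions about sequences reduce to the separable case.

The space $\Prob(V)$ is metrizable, and a continuous action on $V$ induces a continuous action on $\Prob(V)$. For $O$ open, $\mu\mapsto\mu(O)$ is lower semicontinuous. The map $\mu\mapsto\mu^\bbN$ from $\Prob(V)$ to $\Prob(V^\bbN)$ is continuous. The next statement does not require completeness.

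\begin{theorem}[Le Cam, Prokhorov]\label{tight}
A convergent sequence in $\Prob(V)$ is uniformly tight. A uniformly tight sequence has a subsequence which converges in $\Prob(V)$.
\end{theorem}

\begin{definition}
A point $x=(x_1,x_2,\dots)\in V^\bbN$ is \emph{typical for $\mu$} if every $x_i$ lies in $\supp\mu$ and $\frac1n\sum_{i\le n}\delta_{x_i}\to\mu$.
\end{definition}

By Varadarajan's theorem \cite[Theorem~11.4.1]{Dud}, $\mu^\bbN$-almost every point is typical for $\mu$. A point is typical for at most one measure, and if $x$ is typical for $\mu$ then $gx$ is typical for $g\mu$. The coordinates of a typical point are dense in $\supp\mu$, so
\begin{equation}\label{fix}
\Stab(x)=\Fix(\supp\mu)\qquad\text{for $x$ typical for $\mu$.}
\end{equation}

\section{Measures and their samples}\label{sampling}

The aim of this section is Theorem~\ref{transfer}. Here $G$ is any metrizable group acting on a metrizable space $V$, and $X=V^\bbN$. For $\mu\in\Prob(V)$ we fix a countable family $\mathcal U_\mu$ of open subsets of $X$ which contains a neighborhood basis at every point of the separable set $(\supp\mu)^\bbN$.

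\subsection{A coupling}

Suppose that $g_n\mu\to\nu$. Call a pair $(x,y)\in X\times X$ \emph{good} if $x$ is typical for $\mu$, $y$ is typical for $\nu$, and some subsequence of $(g_nx)$ converges to $y$. The subsequence may depend on the pair. Note that
\begin{equation}\label{recover}
\text{if $(x,y)$ is good and $y=gx$, then $\nu=g\mu$.}
\end{equation}

\begin{prop}\label{coupling}
If $g_n\mu\to\nu$, there is $\lambda\in\Prob(X\times X)$ with marginals $\mu^\bbN$ and $\nu^\bbN$ such that $\lambda$-almost every pair is good.
\end{prop}

\begin{proof}
Let $\lambda_n$ be the image of $\mu^\bbN$ under $x\mapsto(x,g_nx)$. Its marginals are $\mu^\bbN$ and $(g_n\mu)^\bbN$, and the latter converge to $\nu^\bbN$. By Theorem~\ref{tight} the marginals are uniformly tight, hence so is $(\lambda_n)$. Let $\lambda$ be the limit of a subsequence $(\lambda_{n_j})$. It has the required marginals, so $x$ and $y$ are almost surely typical.

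Fix $B\in\mathcal U_\nu$ and $N\in\bbN$, and consider the closed set
\[ E=\{x\in X\mid g_nx\notin B\text{ for all }n\ge N\}. \]
For any open $W\supset E$ and any $n\ge N$ we have $\lambda_n(W\times B)\le\mu^\bbN(W\setminus E)$. Since $W\times B$ is open,
\[ \lambda(E\times B)\le\lambda(W\times B)\le\liminf_j\lambda_{n_j}(W\times B)\le\mu^\bbN(W\setminus E). \]
By outer regularity $\lambda(E\times B)=0$. There are countably many choices of $(B,N)$. So for almost every $(x,y)$, each member of $\mathcal U_\nu$ containing $y$ contains $g_nx$ for infinitely many $n$. This means that a subsequence of $(g_nx)$ converges to $y$.
\end{proof}

Let $O\subset X$ be open and $G$-invariant. For a good pair, $y\in O$ implies $x\in O$. Therefore
\begin{equation}\label{defect}
\lambda(O\times O)=\nu^\bbN(O),\qquad
\lambda\big(O\times(X\setminus O)\big)=\mu^\bbN(O)-\nu^\bbN(O).
\end{equation}
In particular $\nu^\bbN(O)\le\mu^\bbN(O)$ whenever $\nu\in\overline{G\mu}$.

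\subsection{Separating orbits}

\begin{prop}\label{tame}
Assume that the action on $X$ is tame. Then the action on $\Prob(V)$ is tame, and $\Stab(\mu)/\Fix(\supp\mu)$ is compact for every $\mu$.
\end{prop}

\begin{proof}
Suppose that $g_n\mu\to\nu$ and that also $\mu\in\overline{G\nu}$. Let $\lambda$ be as in Proposition~\ref{coupling}. The measures $\mu^\bbN$ and $\nu^\bbN$ agree on invariant open sets, as the inequality above holds in both directions. We apply \eqref{defect} to the sets $O=GB$ with $B\in\mathcal U_\mu$. It yields a good pair $(x,y)$ such that, for all these $B$, $x\in GB$ implies $y\in GB$. Every neighborhood of $x$ then meets $Gy$, that is, $x\in\overline{Gy}$. Since the pair is good, we also have $y\in\overline{Gx}$. As $G\backslash X$ is $T_0$, we get $y=gx$ for some $g\in G$, and $\nu=g\mu$ by \eqref{recover}. This shows that $G\backslash\Prob(V)$ is $T_0$.

Moreover, a subsequence of $(g_nx)$ converges to $gx$, and the orbit map at $x$ is a homeomorphism. So $(g_n)$ subconverges modulo $\Stab(x)$, which is $\Fix(\supp\mu)$ by \eqref{fix}. This applies to any sequence with $g_n\mu\to\mu$. Since $\Fix(\supp\mu)$ is closed and normal in $\Stab(\mu)$, Lemma~\ref{criterion} gives the remaining assertions.
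\end{proof}

\subsection{Locally closed orbits}

\begin{prop}\label{locclosed}
If $Gx$ is locally closed in $X$ for $\mu^\bbN$-almost every $x$, then $G\mu$ is locally closed in $\Prob(V)$.
\end{prop}

\begin{proof}
For $B\in\mathcal U_\mu$ put
\[ A_B=\{x\in B\mid GB\cap\overline{Gx}\subset Gx\}. \]
If $x\in(\supp\mu)^\bbN$ has a locally closed orbit, it has a neighborhood $B\in\mathcal U_\mu$ with $B\cap\overline{Gx}\subset Gx$, and then $x\in A_B$. So the countably many sets $A_B$ cover almost all of $X$, and one of them has outer measure $\varepsilon>0$. Fix this $B$, let $O=GB$, and define
\[ \Omega=\{\nu\in\Prob(V)\mid \nu^\bbN(O)>\mu^\bbN(O)-\varepsilon\}. \]
This is an open invariant set containing $\mu$. We show that $\Omega\cap\overline{G\mu}=G\mu$.

Let $g_n\mu\to\nu\in\Omega$ and take $\lambda$ from Proposition~\ref{coupling}. By \eqref{defect} and inner regularity, there is a compact set $C\subset O\times O$ of good pairs with $\lambda(C)>\mu^\bbN(O)-\varepsilon$. Its first projection $C'$ is a compact subset of $O$ with $\mu^\bbN(C')\ge\lambda(C)$. Thus $\mu^\bbN(O\setminus C')<\varepsilon$, and the subset $A_B$ of $O$ must meet $C'$. We obtain a good pair $(x,y)$ with $x\in A_B$ and $y\in O$. Then $y\in GB\cap\overline{Gx}\subset Gx$, and $\nu\in G\mu$ by \eqref{recover}.
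\end{proof}

\subsection{Proof of Theorem~\ref{transfer}}

\begin{proof}
Properties (1) and (2) pass from $X$ to $\Prob(V)$ by Propositions~\ref{tame} and~\ref{locclosed}, and the former contains the compactness statement. If all orbits in $X$ are closed and $g_n\mu\to\nu$, then any good pair has $y\in Gx$, so $\nu\in G\mu$. This deals with (3).

For the converse consider the continuous equivariant map
\[ \iota\colon X\to\Prob(V),\qquad \iota(x)=\sum_{i\ge1}2\cdot3^{-i}\,\delta_{x_i}. \]
Distinct subsets of $\bbN$ have distinct total weights, so the mass of $\iota(x)$ at $v$ determines $\{i\mid x_i=v\}$. Hence $\iota$ is injective. It follows that $Gx=\iota^{-1}(G\iota(x))$ and $\Stab(x)=\Stab(\iota(x))$. The first equality transfers (2) and (3) to $X$. If two orbits in $X$ have the same closure, so do their images, which transfers the $T_0$ property. Finally $g_nx\to x$ implies $g_n\iota(x)\to\iota(x)$, which transfers the condition on orbit maps.
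\end{proof}

\section{Almost algebraic actions}\label{almost}

We return to Setup~\ref{setup}. In view of \S\ref{sampling}, our task is to understand the powers of an almost algebraic $G$-space. We treat finite powers first.

\subsection{Finite powers}

\begin{lemma}\label{finite}
Let $G$ act almost algebraically on $V$ and let $z=(z_1,\dots,z_m)\in V^m$. For each $i$ let $H_i$ be an algebraic cocompact normal subgroup of $L_i=\Stab(z_i)$, and put $H=\bigcap_iH_i$. Then:
\begin{enumerate}
\item $Gz$ is locally closed in $\prod_iGz_i$;
\item every sequence with $g_nz\to z$ subconverges modulo $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H_i=\bfH_i(k)$. Let $P=\prod_iG/H_i$, with base point $w=(H_1,\dots,H_m)$. It is an invariant subspace of the $k$-points of $\prod_i\bfG/\bfH_i$. By Theorem~\ref{GGMB}, the $G$-orbits in $P$ are locally closed and $G/H\to Gw$ is a homeomorphism.

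The compact group $K=\prod_iL_i/H_i$ acts on $P$ on the right, commuting with $G$. Since the action on $V$ is tame, the quotient map by $K$ can be identified with
\[ q\colon P\to\prod_iG/L_i\simeq\prod_iGz_i. \]
As $K$ is compact, $q$ is closed and proper. We have $q^{-1}(z)=wK$, and we claim that
\begin{equation}\label{fibre}
\overline{Gw}\cap wK\subset Gw.
\end{equation}
Let $w\kappa\in\overline{Gw}$ with $\kappa\in K$. Translating by powers of $\kappa$ gives $\overline{Gw}\supset\overline{Gw\kappa}\supset\overline{Gw\kappa^2}\supset\cdots$. In a compact group the identity is a cluster point of $(\kappa^n)_{n\ge1}$, so $w\in\overline{Gw\kappa}$. The locally closed orbits $Gw$ and $Gw\kappa$ thus have the same closure, and they coincide. This proves \eqref{fibre}.

The set $F=\overline{Gw}\setminus Gw$ is closed and $G$-invariant, and by \eqref{fibre} it misses $q^{-1}(z)$. Hence $q(F)$ is closed and misses $Gz$. So $Gz=q(\overline{Gw})\setminus q(F)$ is a difference of closed sets, which is (1).

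If $g_nz\to z$, then by properness a subsequence of $(g_nw)$ converges to a point of $wK$. By \eqref{fibre} this point lies in $Gw$. As $G/H\to Gw$ is a homeomorphism, (2) follows.
\end{proof}

\subsection{Countable powers}

For $x\in V^\bbN$ we write $x|_m=(x_1,\dots,x_m)$.

\begin{prop}\label{power}
Let $G$ act almost algebraically on $V$. Then it acts almost algebraically on $V^\bbN$. For every $x\in V^\bbN$ and all sufficiently large $m$,
\begin{equation}\label{truncate}
Gx=\{y\in\overline{Gx}\mid y|_m\in G(x|_m)\}.
\end{equation}
If all the orbits $Gx_i$ are locally closed in $V$, then $Gx$ is locally closed in $V^\bbN$.
\end{prop}

\begin{proof}
Choose an algebraic cocompact normal subgroup $H_i$ of each $\Stab(x_i)$. The group $H=\bigcap_{i\in\bbN}H_i$ is algebraic and normal in $\Stab(x)$. Let $m$ be so large that $H=\bigcap_{i\le m}H_i$. By Lemma~\ref{finite}(2), every sequence with $g_n(x|_m)\to x|_m$ subconverges modulo $H$. In particular Lemma~\ref{criterion} applies to $x$. So the orbit map at $x$ is a homeomorphism and $\Stab(x)$ is almost algebraic.

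Suppose that $g_nx\to y$ and $y|_m=a(x|_m)$ with $a\in G$. Then $(a^{-1}g_n)$ subconverges modulo $H$ to some $g$. As $H$ fixes $x$, we get $y=agx$. This proves \eqref{truncate}.

Suppose that $\overline{Gx}=\overline{Gy}$. Then $\overline{Gx_i}=\overline{Gy_i}$ for every $i$, so $Gx_i=Gy_i$. The orbits of $x|_m$ and $y|_m$ therefore lie in $\prod_{i\le m}Gx_i$ and have the same closure there. Both are locally closed in that space by Lemma~\ref{finite}(1), so they are equal. Now \eqref{truncate} gives $y\in Gx$. Hence $G\backslash V^\bbN$ is $T_0$.

Finally, if each $Gx_i$ is locally closed, then $\prod_{i\le m}Gx_i$ is locally closed in $V^m$. So is $G(x|_m)$, by Lemma~\ref{finite}(1). Then $Gx$ is locally closed by \eqref{truncate}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
Fix $\mu\in\Prob(V)$ and put $L=\Stab(\mu)$ and $M=\Fix(\supp\mu)$. By Propositions~\ref{power} and~\ref{tame}, the action on $\Prob(V)$ is tame and $L/M$ is compact.

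We check that $L$ is almost algebraic. Let $x$ be typical for $\mu$. By \eqref{fix} and Proposition~\ref{power}, $M=\Stab(x)$ has an algebraic cocompact normal subgroup $H$. The group $H'=\bigcap_{l\in L}lHl^{-1}$ is algebraic and normal in $L$, and it equals $\bigcap_{j\le r}l_jHl_j^{-1}$ for suitable $l_1,\dots,l_r\in L$. Each point $l_jx$ of the almost algebraic $G$-space $V^\bbN$ has stabilizer $M$, in which $l_jHl_j^{-1}$ is cocompact and normal. Lemma~\ref{finite}(2) and Lemma~\ref{criterion}, applied to the tuple $(l_1x,\dots,l_rx)$, show that $M/H'$ is compact. Since $L/M$ is compact, so is $L/H'$. This completes (1).

Under the hypothesis of (2), for $\mu^\bbN$-almost every $x$ all the orbits $Gx_i$ are locally closed. By Proposition~\ref{power} so is $Gx$, and Proposition~\ref{locclosed} applies. The last assertion of the theorem follows from (2) and the equivariant embedding $v\mapsto\delta_v$.
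\end{proof}

Corollary~\ref{varieties} follows from Theorems~\ref{main} and~\ref{GGMB}.

\subsection{An almost algebraic action with an orbit that is not locally closed}

\begin{example}\label{example}
Let $k=\bbQ(\!(t)\!)$, $G=(k,+)$ and $B_i=t^i\bbQ[[t]]$. For $i\ge0$, a \emph{ball of level $i$} is a coset of $B_i$. The balls form a countable set $\mathcal B$, and $G$ acts continuously on the compact space $\{0,1\}^{\mathcal B}$ of its subsets. A \emph{fork of level $i$} of $f\subset\mathcal B$ is a ball of level $i$ containing at least two members of $f$ of level $i+1$. Let $V$ consist of those $f$ which, for every $i\ge0$, have exactly one fork of level $i$ or exactly one member of level $i+1$. This is an invariant $G_\delta$ set, so it is Polish.

Suppose that $f+g_n\to f$ in $V$, and fix $i$. Let $b$ be the unique fork of level $i$, or the unique member of level $i+1$, of $f$. For large $n$ it is also a fork, respectively a member, of $f+g_n$. Hence $b-g_n=b$ and $g_n\in B_i$. Thus $g_n\to0$. So the action is free and its orbit maps are homeomorphisms. By \cite[Theorem~2.1]{Eff} it is almost algebraic.

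Now let $f$ be the set of balls meeting $\{0\}\cup\{2^nt^j\mid n,j\ge0\}$. Its only fork of level $i$ is $B_i$, so $f\in V$. A non-zero rational number has only finitely many expressions as $2^m-2^n$. It follows that, as $n\to\infty$,
\[ f-2^nt^j\longrightarrow f_j=\{b\in f\mid b\text{ has level}\le j\}\cup\{B_i\mid i>j\}. \]
The point $f_j$ belongs to $V$. It has no fork of level $j$, so it is not in the orbit of $f$. Since $f_j\to f$, that orbit is not locally closed.
\end{example}

\section{Chains of degenerations}\label{degen}

We first reduce chains of measures to chains of finite tuples, and then bound the latter by a number that does not depend on the variety.

\subsection{From measures to points}

\begin{prop}\label{lift}
Let $G$ act almost algebraically on $V$ and let $\mu_1\succ\dots\succ\mu_r$ in $\Prob(V)$. There are points $x^i\in V^\bbN$, typical for $\mu_i$, such that $x^1|_m\succ\dots\succ x^r|_m$ in $V^m$ for all large $m$.
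\end{prop}

\begin{proof}
Let $T_r$ be the set of points typical for $\mu_r$. For $i<r$, let $T_i$ be the set of points $x$ typical for $\mu_i$ such that $\overline{Gx}$ meets $T_{i+1}$. We show by descending induction that $T_i$ has full $\mu_i^\bbN$-measure.

Choose $g_n$ with $g_n\mu_i\to\mu_{i+1}$, and let $\lambda$ be given by Proposition~\ref{coupling}. Almost every pair $(x,y)$ is good and has $y\in T_{i+1}$. As $\lambda$ is Radon, there is a $\sigma$-compact set of such pairs with full measure. Its first projection is a $\sigma$-compact subset of $T_i$ of full $\mu_i^\bbN$-measure, as required.

We can thus choose successively $x^1\in T_1$ and $x^{i+1}\in\overline{Gx^i}\cap T_{i+1}$. Since $\mu_{i+1}\notin G\mu_i$, we have $x^{i+1}\notin Gx^i$. By \eqref{truncate}, $x^{i+1}|_m\notin G(x^i|_m)$ for all large $m$. Clearly $x^{i+1}|_m\in\overline{G(x^i|_m)}$.
\end{proof}

\subsection{Chains in algebraic varieties}

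\begin{lemma}\label{step}
Let $\bfZ$ be a $k$-$\bfG$-variety and $z\succ z'$ in $Z$. Either $\dim\bfG_{z'}>\dim\bfG_z$, or $z'\in(\bfG z)(k)$ and $\bfG_z$ is not smooth.
\end{lemma}

\begin{proof}
The point $z'$ lies in the Zariski closure of $\bfG z$. If it lies in the boundary, its orbit has smaller dimension and the first alternative holds. Otherwise $Gz$ is not closed in $(\bfG z)(k)$, so $\bfG_z$ is not smooth by Theorem~\ref{GGMB}.
\end{proof}

The second alternative does occur. For $k=\mathbb F_p(\!(t)\!)$, let $\mathbb G_a\rtimes\mathbb G_m$ act on $\mathbb A^1$ by $(a,b)\cdot z=a^p+b^pz$. This action is geometrically transitive, and yet $t\succ0$. We handle such degenerations by moving them to a Weil restriction, where the stabilizers become smaller.

\begin{prop}\label{bound}
Let $\bfZ$ be a $k$-$\bfG$-variety and $c\ge-1$ an integer. If $z_1\succ\dots\succ z_r$ in $Z$ and $\dim\bfG_{z_i}\le c$ for all $i$, then $r\le2^{c+1}-1$.
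\end{prop}

\begin{proof}
We argue by induction on $c$, for all $\bfZ$ at once. For $c=-1$ the chain is empty. By Lemma~\ref{step}, $\dim\bfG_{z_i}$ is non-decreasing along the chain. The terms for which it equals a given $d\le c$ form a chain $y_1\succ\dots\succ y_s$ inside a single orbit $\bfY=\bfG/\bfS$, where $\bfS=\bfG_{y_1}$. As $\sum_{d=0}^c2^d=2^{c+1}-1$, it suffices to show that $s\le2^d$. In characteristic zero $\bfS$ is smooth, and $s\le1$ by Lemma~\ref{step}. Assume from now on that the characteristic is $p>0$.

\emph{Lifting the chain.} Choose a finite purely inseparable extension $k'/k$ such that $\bfR=(\bfS_{k'})_{\rm red}$ is a smooth subgroup. The absolute value extends uniquely to $k'$. The equivariant map
\[ \pi\colon\widetilde\bfY=\bfG_{k'}/\bfR\to\bfY_{k'} \]
is a finite radicial surjection of smooth varieties. After a further finite purely inseparable extension of $k'$, the unique preimage $\tilde y_i$ of each $y_i$ is $k'$-rational. Its stabilizer $\bfR_i<\bfG_{k'}$ is geometrically conjugate to $\bfR$, so it is smooth of dimension $d$.

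For $i<s$, choose $g_n\in G$ with $g_ny_i\to y_{i+1}$, and let $\bfU\subset\bfY_{k'}$ be an affine neighborhood of $y_{i+1}$. Let $\varphi$ be a regular function on the affine variety $\pi^{-1}(\bfU)$. Since $\bfU$ is normal and $\pi$ is finite and radicial, $\varphi^q$ is the pullback of a regular function on $\bfU$ for some power $q$ of $p$. Hence
\[ |\varphi(g_n\tilde y_i)-\varphi(\tilde y_{i+1})|^q=|\varphi^q(g_n\tilde y_i)-\varphi^q(\tilde y_{i+1})|\longrightarrow0. \]
So $g_n\tilde y_i\to\tilde y_{i+1}$ in $\widetilde\bfY(k')$. Also $\tilde y_{i+1}\notin G\tilde y_i$, because $y_{i+1}\notin Gy_i$.

\emph{Restricting scalars.} Let $\bfY'$ be the Weil restriction of $\widetilde\bfY$ from $k'$ to $k$ \cite[A.5]{CGP}. It is a smooth quasi-projective $k$-variety with $\bfY'(A)=\widetilde\bfY(A\otimes_kk')$ for every $k$-algebra $A$. The group $\bfG$ acts on it through the maps $\bfG(A)\to\bfG(A\otimes_kk')$.

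Let $k^c$ be the completion of $k$. By admissibility, $k^c\otimes_kk'$ is a field. It is finite and purely inseparable over $k^c$, so it carries an absolute value extending those of $k^c$ and $k'$. All norms on a finite dimensional $k^c$-vector space are equivalent. Therefore convergence in $k'$ is the same as convergence of coordinates in a $k$-basis, and the identification $\bfY'(k)=\widetilde\bfY(k')$ is a homeomorphism. Thus $\tilde y_1\succ\dots\succ\tilde y_s$ in $\bfY'(k)$.

\emph{Comparing stabilizers.} Let $\bfS_i<\bfG$ be the scheme-theoretic stabilizer of $\tilde y_i\in\bfY'(k)$. Then $\bfS_i(A)$ consists of the $g\in\bfG(A)$ whose image in $\bfG(A\otimes_kk')$ lies in $\bfR_i(A\otimes_kk')$. If $A$ is a $k'$-algebra, multiplication $A\otimes_kk'\to A$ is a map of $k'$-algebras which restricts to the identity on $A$. Applying it gives $\bfS_i(A)\subset\bfR_i(A)$. Hence $(\bfS_i)_{k'}$ is a closed subgroup scheme of $\bfR_i$, and $\dim\bfS_i\le d$ for all $i$.

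Suppose that $\dim\bfS_i=d$ for some $i<s$. As $\bfR_i$ is smooth of dimension $d$, the subgroup $(\bfS_i)_{k'}$ contains its identity component, so $\bfS_i$ is smooth. Lemma~\ref{step} then gives $\dim\bfS_{i+1}>d$, a contradiction. Thus all stabilizers along the chain $\tilde y_1\succ\dots\succ\tilde y_{s-1}$ have dimension at most $d-1<c$. By induction $s-1\le2^d-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{chains}}

\begin{proof}
By Proposition~\ref{lift}, a chain in $\Prob(V)$ yields a chain of the same length in the $k$-points of some $\bfV^m$. Proposition~\ref{bound} with $c=\dim\bfG$ gives (1).

Assume that $k$ has characteristic zero and $\mu\succ\nu$. Proposition~\ref{lift} provides $x$ typical for $\mu$ and $y$ typical for $\nu$, with $x|_m\succ y|_m$ for all large $m$. The coordinates of $x$ are dense in $\supp\mu$, hence Zariski dense in it. By the Noetherian property, $\bfG_{x|_m}=\Fix_\bfG(\supp\mu)$ for large $m$. Likewise $\bfG_{y|_m}=\Fix_\bfG(\supp\nu)$. These groups are smooth, so Lemma~\ref{step} gives the strict inequality in (2). The dimensions lie between $0$ and $\dim\bfG$, and the bound on the length follows.
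\end{proof}

\end{document}
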